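\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\gr}{\operatorname{\mathsf{gr}}}
\newcommand{\qgr}{\operatorname{\mathsf{qgr}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\h}{\mathsf{h}}
\newcommand{\halg}{\mathsf{h}_{alg}}
\newcommand{\hpol}{\mathsf{h}^{pol}}
\newcommand{\Sw}{\mathsf{S}}
\newcommand{\cO}{\mathcal{O}}

\title{Entropy of coherent algebras and derived categories}
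\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a finitely generated graded coherent algebra such that $\Db(\qgr A)$ has a generator. Lu Li and Piontkovski proved that for monomial $A$ the categorical entropy of the Serre twist is the logarithm of the entropy of $A$. We show that for every $A$ it is at least this logarithm. We prove equality under any of four hypotheses. They cover all algebras of finite global dimension, all algebras whose category $\Db(\qgr A)$ is Hom-finite and strongly generated, all noetherian algebras with enough normal elements, and free products of commutative algebras. This confirms a conjecture of Piontkovski for large classes of singular noncommutative varieties. The general case of the conjecture remains open, but we show that its analogue for perfect complexes is false.
\end{abstract}

\section{Introduction}

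Let $A=A_0\oplus A_1\oplus\cdots$ be an infinite-dimensional, finitely generated, right graded coherent algebra over a field $k$, with all $a_n=\dim A_n$ finite. Its algebraic entropy \cite{NSS} is
\[
\halg(A)=\varlimsup_{n\to\infty}\sqrt[n]{a_n}.
\]
The coherent sheaves on the noncommutative variety of $A$ form the quotient $\qgr A$ of the category $\gr A$ of finitely presented graded right modules by the finite-dimensional modules \cite{AZ,Po}. The shift of grading induces the Serre twist $\Sw$ of $\Db(\qgr A)$. If this triangulated category has a generator, then $\Sw$ has a categorical entropy $\h_t$ \cite{DHKK} and a polynomial entropy $\hpol_t$ \cite{FFO}. Both are functions of $t\in\mathbb R$.

Lu Li and Piontkovski \cite{LP} proved that
\begin{equation}\label{eq:main}
\h_t(\Db(\qgr A),\Sw)=\log\halg(A)
\end{equation}
for finitely presented monomial algebras, and asked which other coherent algebras behave in this way. Piontkovski \cite{P} recently obtained (\ref{eq:main}) for regular algebras and, using \cite{DHKK,FFO}, for coordinate rings of smooth projective varieties. He conjectured that the inequality $\le$ always holds, together with a polynomial counterpart \cite[Conjecture 1.5]{P}, and proved both for connected algebras of finite global dimension. He left open whether the inequality can be strict. Our first result shows that it cannot.

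\begin{theorem}[Theorem \ref{th:lower}]\label{th:intro-lower}
If $\Db(\qgr A)$ has a generator, then $\h_t(\Db(\qgr A),\Sw)\ge\log\halg(A)$ for all $t$.
\end{theorem}

We prove the opposite inequality under any one of the following conditions. The last three allow $\qgr A$ to have infinite homological dimension.
\begin{itemize}
\item[(R1)] Every object of $\qgr A$ has finite projective dimension.
\item[(R2)] The category $\Db(\qgr A)$ has finite-dimensional Hom spaces and a strong generator.
\item[(R3)] There are $M\in\gr A$ and $d\ge1$ such that every module in $\gr A$ is a direct summand, in $\Db(\gr A)$, of a $d$-fold extension of finite direct sums of objects $M(j)[i]$, where $i,j\in\mathbb Z$.
\item[(R4)] The algebra $A$ is right noetherian and has enough normal elements \cite{Zh}: every infinite-dimensional prime graded quotient of $A$ contains a nonzero homogeneous normal element of positive degree.
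\end{itemize}

\begin{theorem}[Theorem \ref{th:main}]\label{th:intro-main}
Suppose that $A$ satisfies one of {\rm(R1)--(R4)}, and let $G$ be a generator of $\Db(\qgr A)$. There are constants $c$ and $C_t$ such that the complexity of $\Sw^mG$ satisfies
\[
\halg(A)^m\le\delta_t(G,\Sw^mG)\le C_t\,(a_{m-c}+\dots+a_{m+c})\qquad(m\ge1).
\]
In particular, {\rm(\ref{eq:main})} holds for all $t$.
\end{theorem}

The upper bound also gives the polynomial part of Piontkovski's conjecture for these algebras. Proposition \ref{prop:pol} gives a condition for that bound to be attained; it applies to all projective schemes, however singular.

\begin{corollary}[Corollary \ref{cor:classes}]
Whenever $\Db(\qgr A)$ has a generator, {\rm(\ref{eq:main})} holds for coherent algebras of finite global dimension, for right noetherian PI algebras, for graded quotients of quantum polynomial rings, and for finite free products of connected algebras each of which is commutative, finite-dimensional, or coherent of finite global dimension.
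\end{corollary}

For a monomial algebra the category $\qgr A$ is semisimple \cite{LP}, so the entropy formula of \cite{LP} falls under (R1).

We have not been able to decide whether (\ref{eq:main}) holds with no hypothesis beyond the existence of a generator. Our last result shows that the corresponding statement fails for thick subcategories, even for the most natural one. Let $\mathsf P$ be the category of perfect complexes, by which we mean the thick subcategory generated by all twists of the structure sheaf $\cO$.

\begin{theorem}[Theorem \ref{th:example}]
Suppose that $k^\times$ has an element of infinite order. For each $r\ge1$ there is a right noetherian algebra $A$ with bounded $a_n$, hence with $\log\halg(A)=0$, such that $\cO$ generates $\mathsf P$ and
$\h_t(\mathsf P,\Sw)=\max\{0,\,t+\log r\}$.
\end{theorem}

The lower bound extends a dimension count made in \cite{LP} for path algebras; applied to cohomology modules, it needs no semisimplicity. For the upper bound under (R1) we follow \cite[Lemma 4.2.4]{BV} and \cite[Section 4]{P}: a twisted module splits off a finite piece of its resolution. In the singular case there is no such splitting, and we use two substitutes. Under (R2) and (R3), a quantitative form of the coghost lemma turns a bound on the number of layers in a tower into a bound on their size. Under (R4), we trade the Serre twist for the powers of an automorphism, and resolve all the resulting modules by finitely many fixed ones.

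Section \ref{sec:def} contains the definitions, and Section \ref{sec:lower} the lower bound. Conditions (R1)--(R3) are treated in Section \ref{sec:strong} and (R4) in Section \ref{sec:normal}. The entropies are computed in Section \ref{sec:main}, and Section \ref{sec:ex} gives two examples.

\section{Algebraic entropy and category-theoretical entropy}\label{sec:def}

\subsection{Graded algebras}

All graded algebras below are finitely generated and nonnegatively graded, with finite-dimensional components. Coherent means right graded coherent. Finite-dimensional algebras occur in some inductions, but in statements about entropy $A$ is infinite-dimensional. We put $a_n=0$ for $n<0$ and
\[
a_m^{[c]}=a_{m-c}+\dots+a_{m+c}.
\]
If $A$ is infinite-dimensional and generated in degrees at most $c$, then $a_m^{[c]}\ge1$ for all $m\ge0$.

For coherent $A$ the category $\gr A$ is abelian and contains the finite-dimensional modules. Each of its objects has a minimal resolution by finitely generated projectives, so $\Db(\gr A)$ has finite-dimensional Hom spaces. We write $X(m)_n=X_{m+n}$, denote by $\pi$ the quotient functor $\gr A\to\qgr A$ and its extension to derived categories, and put $\cO=\pi A$ and $\Sw X=X(1)$. An object $X$ of $\qgr A$ has finite projective dimension if $\Ext^{d+1}(X,-)$ vanishes on $\qgr A$ for some $d\ge0$.

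\subsection{Generators}

Let $\Sigma$ be a family of objects of a triangulated category $\mathsf C$. Denote by $[\Sigma]_1$ the class of finite direct sums of members of $\Sigma$. Denote by $[\Sigma]_d$ the class of objects $T$ which fit in a distinguished triangle $T_1\to T\to T_2\to T_1[1]$ with $T_1\in[\Sigma]_{d-1}$ and $T_2\in[\Sigma]_1$. Let $\langle\Sigma\rangle_d$ consist of the direct summands of objects of $[\Sigma]_d$. Note that we do not close $\Sigma$ under shifts. By the octahedral axiom, an extension of an object of $\langle\Sigma\rangle_d$ by an object of $\langle\Sigma\rangle_{d'}$ lies in $\langle\Sigma\rangle_{d+d'}$.

An object $G$ is a \textsf{generator} if the smallest thick subcategory $\thick(G)$ containing it is $\mathsf C$. It is a \textsf{strong generator} if $\mathsf C=\langle G[i]:i\in\mathbb Z\rangle_d$ for some $d$ \cite{BV,Ro}. In this notation, (R3) says that
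\[
\gr A\subset\langle M(j)[i]:i,j\in\mathbb Z\rangle_d .
\]
This is a graded variant of the strong generation of module categories studied in \cite{IT}.

\subsection{Complexity and entropy}

A \textsf{tower} for $X$ over $G$ is a chain of morphisms $0=T_0\to T_1\to\dots\to T_p\cong X\oplus X'$ with $\cone(T_{l-1}\to T_l)\cong G[n_l]$. Its \textsf{weight} is $\sum_le^{n_lt}$. The \textsf{complexity} $\delta_t(G,X)$ is the infimum of the weights of all towers \cite{DHKK}. It is finite exactly when $X\in\thick(G)$. We use the following standard properties freely; see \cite{DHKK,FFO}.
\begin{itemize}
\item The function $\delta_t(G,-)$ is subadditive on triangles and does not increase on passing to a summand. Moreover, $\delta_t(G,X[1])=e^t\delta_t(G,X)$.
\item One has $\delta_t(G,X)\le\delta_t(G,Y)\,\delta_t(Y,X)$.
\item An exact functor $F$ satisfies $\delta_t(FG,FX)\le\delta_t(G,X)$.
\end{itemize}
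Let $H$ be a cohomological functor to vector spaces such that $\bigoplus_iH(G[i])$ is finite-dimensional, and put $\|X\|=\sum_ie^{-it}\dim H(X[i])$. The long exact sequences of a tower give
\begin{equation}\label{eq:norm}
\|X\|\le\delta_t(G,X)\,\|G\|\qquad(X\in\thick(G)).
\end{equation}

For an exact endofunctor $F$ of a category $\mathsf C$ with a generator $G$, one sets
\[
\h_t(\mathsf C,F)=\lim_{m\to\infty}\frac{\log\delta_t(G,F^mG)}m,\qquad
\hpol_t(\mathsf C,F)=\varlimsup_{m\to\infty}\frac{\log\delta_t(G,F^mG)-m\,\h_t(\mathsf C,F)}{\log m}.
\]
The first limit exists, and neither quantity depends on $G$ \cite{DHKK,FFO}.

\section{The algebraic entropy is always a lower bound}\label{sec:lower}

\begin{theorem}\label{th:lower}
Let $A$ be coherent, and let $G\in\Db(\qgr A)$ be an object with $\cO\in\thick(G)$. Then
\[
\delta_t(G,\Sw^mG)\ge\halg(A)^m\qquad\text{for all }m\ge1,\ t\in\mathbb R.
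\]
Consequently, if $\Sw$ maps $\thick(G)$ to itself, then $\h_t(\thick(G),\Sw)\ge\log\halg(A)$.
\end{theorem}

\begin{proof}
For $X\in\Db(\qgr A)$ choose modules $X^i\in\gr A$, almost all zero, with $\pi X^i\cong H^i(X)$, and put
\[
g_n(X)=\sum_ie^{-it}\dim(X^i)_n.
\]
A morphism $\pi L\to\pi N$ is represented by a homomorphism $L_{\ge n}\to N_{\ge n}$ for large $n$. A finite sequence of such morphisms is exact in $\qgr A$ if and only if the representing sequence is exact in all large degrees. Hence $g_n(X)$ is independent of the choices for $n\gg0$. For the same reason, any given objects and any given distinguished triangle $X\to Y\to Z\to X[1]$ satisfy, for $n\gg0$,
\begin{gather*}
g_n(X[1])=e^tg_n(X),\qquad g_n(\Sw^mX)=g_{n+m}(X),\\
g_n(X\oplus X')=g_n(X)+g_n(X'),\qquad g_n(Y)\le g_n(X)+g_n(Z).
\end{gather*}
A tower involves finitely many triangles. So if $X$ has a tower over $G$ of weight $s$, then $g_n(X)\le s\,g_n(G)$ for $n\gg0$.

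Taking $X=\cO$ gives $a_n=O(g_n(G))$. Now let $s$ be the weight of a tower for $\Sw^mG$. It is positive because $G\ne0$. We have $g_{n+m}(G)\le s\,g_n(G)$ for $n\gg0$, and iteration gives $g_n(G)=O(s^{n/m})$. Therefore $\halg(A)\le s^{1/m}$. It remains to take the infimum over all towers.
\end{proof}

\section{Truncated modules and strong generators}\label{sec:strong}

The upper bound will follow from a property which makes sense whether or not there is a generator.

\begin{definition}
A coherent algebra $A$ has \textsf{linear complexity} if for every $X\in\gr A$ there are an object $G\in\qgr A$, an integer $c$ and constants $C_t$ such that
\[
\delta_t(G,\pi X(m))\le C_t\,a_m^{[c]}\qquad\text{for all }m\ge0,\ t\in\mathbb R.
\]
\end{definition}

\subsection{Resolutions of truncated modules}

The object $\pi X(m)$ is represented by the finitely presented module $X_{\ge m}(m)$, which lives in nonnegative degrees. The next lemma extends \cite[Lemma 4.1]{P}, where $X=A$.

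\begin{lemma}\label{lem:res}
Let $A$ be coherent, $X\in\gr A$ and $d\ge0$. There are integers $c$ and $C$ with the following property. For all $m\ge0$ and $p\le d$, the term $P_p^m$ of the minimal projective resolution of $X_{\ge m}(m)$ is a direct summand of the sum of $Ca_m^{[c]}$ copies of $A\oplus A(-1)\oplus\dots\oplus A(-c)$.
\end{lemma}

\begin{proof}
Let $K=A_0/\operatorname{rad}A_0$. By coherence, there is $b\ge0$ such that $\Tor_p^A(X,K)$ and $\Tor_{p+1}^A(K,K)$ vanish in degrees greater than $b$ for all $p\le d$. The module $X/X_{\ge m}$ has a finite filtration whose factors are summands of modules $K(-j)$ with $j<m$. The exact sequence
\[
\Tor_{p+1}^A(X/X_{\ge m},K)\to\Tor_p^A(X_{\ge m},K)\to\Tor_p^A(X,K)
\]
shows that the middle term vanishes in degrees greater than $m+b$. Thus the $p$-th syzygy $\Omega^p$ of $X_{\ge m}(m)$ is generated in degrees $0,\dots,b$. Its projective cover $P_p^m$ is then a summand of $\bigoplus_{j=0}^bA(-j)^{\oplus\dim(\Omega^p)_j}$.

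Put $\omega_p=\sum_{j=0}^b\dim(\Omega^p)_j$. Since $\Omega^{p+1}\subset P_p^m$, we have $\omega_{p+1}\le(a_0+\dots+a_b)\,\omega_p$. Finally, $\omega_0=\sum_{j=0}^b\dim X_{m+j}$. As $X$ is finitely generated, this is at most a constant multiple of $a_m^{[c]}$ for a suitable $c\ge b$.
\end{proof}

\subsection{From the number of layers to complexity}

Membership in $\langle\Sigma\rangle_d$ does not by itself say which members of $\Sigma$ are used, or how often. The first lemma below limits the members, and the second limits their multiplicities.

\begin{lemma}\label{lem:cut}
Let $\Sigma_1\subset\dots\subset\Sigma_d\subset\mathcal G$ be families of objects of a triangulated category, and let $X\in\langle\mathcal G\rangle_d$. Suppose that
\begin{itemize}
\item[(1)] $\Hom(E,X)=0$ for $E\in\mathcal G\setminus\Sigma_1$;
\item[(2)] $\Hom(E,E'[1])=0$ for $E\in\mathcal G\setminus\Sigma_{l+1}$, $E'\in\Sigma_l$ and $1\le l<d$.
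\end{itemize}
Then $X\in\langle\Sigma_d\rangle_d$.
\end{lemma}

\begin{proof}
We show by induction on $l\le d$ that each $T\in[\mathcal G]_l$ fits in a triangle $T''\to T\to T'$ with $T'\in[\Sigma_l]_l$ and $\Hom(T'',X)=0$. For $l=1$, let $T'$ collect the summands which belong to $\Sigma_1$.

For $l>1$, let $T$ be the cone of $\partial\colon T_2[-1]\to T_1$, where $T_1\in[\mathcal G]_{l-1}$ and $T_2\in[\mathcal G]_1$. Take the triangle $T_1''\to T_1\to T_1'$ given by induction. Write $T_2=T_2'\oplus T_2''$, where $T_2'$ collects the summands from $\Sigma_l$. By (2), $\Hom(T_2''[-1],T_1')=0$. So there is a commutative square
\[
\begin{array}{ccc}
T_2[-1]&\stackrel{\partial}{\longrightarrow}&T_1\\
\downarrow&&\downarrow\\
T_2'[-1]&\longrightarrow&T_1'
\end{array}
\]
whose left arrow is the projection. The $3\times3$ lemma \cite[Proposition 1.1.11]{BBD} gives triangles
\[
T''\to T\to T',\qquad T_1'\to T'\to T_2',\qquad T_1''\to T''\to T_2''.
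\]
The second shows that $T'\in[\Sigma_l]_l$, and the third, together with (1), that $\Hom(T'',X)=0$.

Now let $X$ be a summand of $T\in[\mathcal G]_d$. The retraction $T\to X$ vanishes on $T''$ and hence factors through $T'$. So $X$ is a summand of $T'$.
\end{proof}

The construction in the next proof is that of the coghost lemma; see \cite{Ro,OS}. We keep track of its size.

\begin{lemma}\label{lem:coghost}
Let $\Sigma$ be a family of objects in a $k$-linear triangulated category with finite-dimensional Hom spaces. Suppose that for each object $Z$ the family
$\supp Z=\{E\in\Sigma:\Hom(Z,E)\ne0\}$
is finite, and put $\nu(Z)=\sum_{E\in\Sigma}\dim\Hom(Z,E)$. Given $d$ and a finite subfamily $\Sigma^0\subset\Sigma$, there are $G\in[\Sigma]_1$ and a constant $C$ such that
\[
\delta_t(G,X)\le C\,\nu(X)
\]
for all $t$ and all $X\in\langle\Sigma\rangle_d$ with $\supp X\subset\Sigma^0$.
\end{lemma}

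\begin{proof}
Put $Y_0=X$ and define triangles
\[
Y_{l+1}\to Y_l\to U_l=\bigoplus_{E\in\Sigma}\Hom(Y_l,E)^*\otimes_kE,
\]
where the second arrow is the canonical one. Thus $U_l$ is a sum of $\nu(Y_l)$ members of $\supp Y_l$. Each morphism from $Y_l$ to an object of $[\Sigma]_1$ factors through $U_l$, and so vanishes on $Y_{l+1}$. In particular, $\Hom(Y_{l+1},E)$ embeds in $\Hom(U_l[-1],E)$ for $E\in\Sigma$. Define finite families, independent of $X$, by $\Sigma^{l+1}=\bigcup_{E\in\Sigma^l}\supp E[-1]$. By induction,
\[
\supp Y_l\subset\Sigma^l,\qquad \nu(Y_{l+1})\le\nu(Y_l)\sum_{E\in\Sigma^l}\nu(E[-1]).
\]

Next, each morphism $u\colon Y_l\to T$ with $T\in[\Sigma]_n$ vanishes on $Y_{l+n}$. Indeed, for $n>1$ take a triangle $T_1\to T\to T_2$ with $T_1\in[\Sigma]_{n-1}$ and $T_2\in[\Sigma]_1$. The composite $Y_{l+1}\to T\to T_2$ is zero, so the restriction of $u$ to $Y_{l+1}$ factors through $T_1$, and induction on $n$ applies.

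Applying this to a split monomorphism $X\to T\in[\Sigma]_d$, we find that $Y_d\to X$ is zero. So $X$ is a summand of its cone. By the octahedral axiom, this cone is an iterated extension of $U_0,\dots,U_{d-1}$. If $G$ is the sum of the members of $\Sigma^0,\dots,\Sigma^{d-1}$, we get $\delta_t(G,X)\le\sum_{l<d}\nu(Y_l)\le C\nu(X)$.
\end{proof}

The sum of the cohomology objects of a strong generator is again a strong generator. So under (R2) there is one of the form $\pi M$ with $M\in\gr A$.

\begin{proposition}\label{prop:upper}
Let $A$ be coherent and $X,M\in\gr A$. Suppose that one of the following holds:
\begin{itemize}
\item[(1)] $\pi X$ has finite projective dimension and $M=A$;
\item[(2)] $A$ satisfies {\rm(R2)} and $\pi M$ is a strong generator;
\item[(3)] $A$ satisfies {\rm(R3)} with the module $M$.
\end{itemize}
Put $G_c=\bigoplus_{|j|\le c}\pi M(j)$. Then there are $c$ and $C_t$ such that $\delta_t(G_c,\pi X(m))\le C_ta_m^{[c]}$ for all $m\ge0$. In particular, each of {\rm(R1)--(R3)} implies linear complexity.
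\end{proposition}

\begin{proof}
Let $P^m_\bullet$ be the resolution of Lemma \ref{lem:res}.

(1) Suppose that $\Ext^{d+1}(\pi X,-)=0$. The same holds for $\pi X(m)$. Let $P$ be the complex $P_d^m\to\dots\to P_0^m$. In the triangle $\pi P\to\pi X(m)\to\pi\Omega^{d+1}[d+1]$ the second arrow is zero. So $\pi X(m)$ is a summand of $\pi P$, and Lemma \ref{lem:res} gives
\[
\delta_t(G_c,\pi X(m))\le Ca_m^{[c]}(1+e^t+\dots+e^{dt}).
\]

(2) Let $\Db(\qgr A)=\langle\pi M[i]:i\in\mathbb Z\rangle_d$. Since negative Ext groups vanish, Lemma \ref{lem:cut} applies with $\Sigma_l=\{\pi M[i]:i<l\}$. Hence $\pi X(m)\in\langle\Sigma_d\rangle_d$ for all $m$. For any bounded complex $Z$ we have $\Hom(Z,\pi M[i])=0$ when $i\ll0$. So $\Sigma=\Sigma_d$ satisfies the hypothesis of Lemma \ref{lem:coghost}, and we may take $\Sigma^0=\{\pi M[i]:0\le i<d\}$. Dimension shifting along $\pi P^m_\bullet$ gives
\[
\nu(\pi X(m))=\sum_{i<d}\dim\Ext^i(\pi X(m),\pi M)\le\sum_{p+i<d}\dim\Ext^i(\pi P_p^m,\pi M).
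\]
The spaces $\Ext^i(\cO(-j),\pi M)$ are finite-dimensional. So by Lemma \ref{lem:res} the last sum is at most a constant multiple of $a_m^{[c]}$. The object $G$ supplied by Lemma \ref{lem:coghost} lies in $\thick(G_c)$, and the assertion follows.

(3) We work in $\Db(\gr A)$ and index the object $M(j)[i]$ by $(i,j)\in\mathbb Z^2$. After a twist, $M$ lives in nonnegative degrees. Call a subset of $\mathbb Z^2$ \emph{bounded above} if $i$ is bounded above on it and, for each fixed $i$, so is $j$. Unions and sums of two such sets are bounded above, and so are their translates.

Suppose that the $p$-th term of a projective resolution of $M$ is generated in degrees at most $b_p$. Put
\[
\Sigma_1=\{(i,j):i\le0,\ j\le b_{-i}\},\qquad
\Sigma_{l+1}=\Sigma_l\cup\bigl(\Sigma_l+\Sigma_1+(1,0)\bigr).
\]
These sets are bounded above. If a module $Y$ lives in nonnegative degrees, then
\[
\Hom(M(j)[i],Y)=\Ext^{-i}_{\gr A}(M,Y(-j))=0\qquad\text{for }(i,j)\notin\Sigma_1.
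\]
Taking $Y=X_{\ge m}(m)$ and $Y=M$ verifies conditions (1) and (2) of Lemma \ref{lem:cut}, respectively. Hence $X_{\ge m}(m)\in\langle\Sigma\rangle_d$ for all $m$, where $\Sigma=\Sigma_d$.

Any $Z\in\Db(\gr A)$ has a bounded above resolution $Q^\bullet$ by finitely generated projectives, and $\Hom(Z,M(j)[i])$ is a subquotient of $\Hom(Q^{-i},M(j))$. This vanishes for $i\ll0$ and, for fixed $i$, for $j\ll0$. So $\supp Z$ is finite. Apply Lemma \ref{lem:res} up to the largest $i$ occurring in $\Sigma$. For all $m\ge0$, it shows that $\supp X_{\ge m}(m)$ lies in the finite set $\{(i,j)\in\Sigma:i\ge0,\ j\ge-c\}$, and that $\nu(X_{\ge m}(m))$ is at most a constant multiple of $a_m^{[c]}$. Now apply Lemma \ref{lem:coghost} and then the functor $\pi$, enlarging $c$ so that $\pi G\in\thick(G_c)$.
\end{proof}

\subsection{Algebras satisfying (R3)}

Part (2) of the next proposition adapts an argument of Iyengar and Takahashi \cite{IT} to graded modules. The coherence assertion in (3) is a graded version of a known fact \cite{Ab}.

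\begin{proposition}\label{prop:R3}
\begin{itemize}
\item[(1)] Finite-dimensional algebras and coherent algebras of finite global dimension satisfy {\rm(R3)}.
\item[(2)] Commutative algebras satisfy {\rm(R3)}.
\item[(3)] If $R_1$ and $R_2$ are connected coherent algebras satisfying {\rm(R3)}, then their free product $A=R_1*R_2$ is coherent and satisfies {\rm(R3)}.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Use the radical filtration with $M=A_0/\operatorname{rad}A_0$ in the first case, and a projective resolution with $M=A$ in the second.

(2) By noetherian induction we may assume (R3) for all proper graded quotients of $A$. If $fg=0$ for nonzero homogeneous $f$ and $g$, then each module $X$ is an extension of the $A/(f)$-module $X/Xf$ by the $A/(g)$-module $Xf$, and we are done.

Otherwise $A$ is a domain. Put $s=2\operatorname{Kdim}A+1$, where $\operatorname{Kdim}$ is the Krull dimension. By \cite{IT}, the common annihilator of the modules $\Ext_A^s(X,Y)$, for all finitely generated $X$ and $Y$, defines the singular locus of $A$. In particular it is nonzero. Taking a homogeneous component, we find a homogeneous $f\ne0$, of degree $\ell$ say, which annihilates these modules whenever $X$ and $Y$ are graded.

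For $X\in\gr A$, let $P$ be the complex formed by the first $s$ terms of a free resolution. It lies in a triangle $P\to X\xrightarrow{\xi}\Omega^sX[s]$. The composite of $f\colon X(-\ell)\to X$ with $\xi$ is zero, so the octahedral axiom gives a triangle
\[
\cone(f)\to\Omega^sX[s]\oplus X(-\ell)[1]\to P[1].
\]
The two cohomology modules of $\cone(f)$ are $A/(f)$-modules. If $A/(f)$ satisfies (R3) with $M$ and $d$, it follows that $A$ satisfies (R3) with $M\oplus A$ and $2d+s$.

(3) The algebra $A$ is a free graded $R_i$-module on either side. Let $N$ be a finitely generated graded submodule of a finitely generated free $A$-module. Bergman's theorem \cite[Theorem 2.2]{Be} says that a submodule of a sum of modules induced from the factors is isomorphic to such a sum. So, ignoring the grading, $N\cong\bigoplus_iN_i\otimes_{R_i}A$ for some $R_i$-modules $N_i$. This isomorphism factors through the multiplication map
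\[
(N\otimes_{R_1}A)\oplus(N\otimes_{R_2}A)\to N,
\]
which therefore has a section. The degree zero component of that section is a graded section. Its image is finitely generated, so it lies in $\bigoplus_iN_i'\otimes_{R_i}A$ for some finitely generated graded $R_i$-submodules $N_i'\subset N$. Thus $N$ is a graded summand of this sum.

Each $N_i'$ embeds in a free $R_i$-module and hence is finitely presented. So $N$ is finitely presented, and $A$ is coherent. Suppose that $R_i$ satisfies (R3) with $M_i$ and $d$. Induction to $A$ is exact, and the first syzygy of any $X\in\gr A$ is a module $N$ as above. Therefore $A$ satisfies (R3) with $A\oplus\bigoplus_iM_i\otimes_{R_i}A$ and $d+1$.
\end{proof}

\section{Automorphisms and normal elements}\label{sec:normal}

For a graded automorphism $\tau$ of $A$, let $X^\tau$ be the module $X$ with the new action $x*a=x\tau(a)$. This defines an exact autoequivalence of $\gr A$, and $(X^\tau)^{\tau'}=X^{\tau\tau'}$.

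\begin{lemma}\label{lem:aut}
Let $\sigma$ be a graded automorphism of a right noetherian algebra $A$. For every $X\in\gr A$ there is $Y\in\gr A$ such that $\sup_{j\ge0}\delta_t(Y,X^{\sigma^j})<\infty$ in $\Db(\gr A)$ for every $t$.
\end{lemma}

\begin{proof}
Call a set $H$ of graded automorphisms \emph{bounded} if for every $X$ there is $Y$ with $\sup_{\tau\in H}\delta_t(Y,X^\tau)<\infty$ for every $t$. Finite sets are bounded. The product of two bounded sets is bounded, because
\[
\delta_t(Y',X^{\tau\tau'})\le\delta_t(Y',Y^{\tau'})\,\delta_t(Y,X^\tau).
\]

\emph{One-parameter families.} Let $R$ be $k[s]$ or $k[s,s^{-1}]$, placed in degree zero, and let $\phi$ be a graded $R$-algebra automorphism of $A\otimes R$. We claim that its specializations $\phi_\lambda$, where $\lambda$ runs over $k$ or $k^\times$ respectively, form a bounded set.

Let $X$ have homogeneous generators $x_\alpha$ and defining relations $\sum_\alpha x_\alpha r_{\alpha\beta}=0$, both finite in number. Write $\phi^{-1}(r_{\alpha\beta})=\sum_{i\in I}r_{\alpha\beta i}\,s^i$, where $I$ is a finite interval of integers containing $0$, and $s^i\in R$ for $i\in I$. Make $X\otimes R$ an $A$-module by $v*a=v\phi(a)$. Then
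\begin{equation}\label{eq:rel}
\sum_{\alpha,i}(x_\alpha\otimes s^i)*r_{\alpha\beta i}=0.
\end{equation}
Let $Y_1$ be the $A$-submodule generated by the elements $x_\alpha\otimes s^i$ with $i\in I$, and let $Y_0=Y_1+sY_1$. Both belong to $\gr A$, since $A$ is right noetherian.

Multiplication by $s-\lambda$ is an injective homomorphism $Y_1\to Y_0$. In its cokernel $Q$ we have $x_\alpha\otimes s^i=\lambda^i(x_\alpha\otimes1)$ for $i\in I\cup(I+1)$. So $Q$ is generated by the elements $x_\alpha\otimes1$. By (\ref{eq:rel}) they satisfy $\sum_\alpha(x_\alpha\otimes1)*\phi_\lambda^{-1}(r_{\alpha\beta})=0$, and these are the defining relations of $X^{\phi_\lambda}$. We obtain a surjection $X^{\phi_\lambda}\to Q$, and evaluation at $s=\lambda$ is inverse to it. Thus there are exact sequences
\[
0\to Y_1\xrightarrow{s-\lambda}Y_0\to X^{\phi_\lambda}\to0
\]
with $Y_0$ and $Y_1$ independent of $\lambda$. Hence $\delta_t(Y_0\oplus Y_1,X^{\phi_\lambda})\le1+e^t$, which proves the claim.

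\emph{Powers of $\sigma$.} We may replace $k$ by a finite extension $k'$. Indeed, $A\otimes k'$ is right noetherian, and restriction of scalars is exact, preserves finite generation, and takes $(X\otimes k')^{\sigma^j}$ to a sum of copies of $X^{\sigma^j}$. So assume that the eigenvalues of $\sigma$ on a generating subspace $A_0\oplus\dots\oplus A_n$ lie in $k$, and let $\Gamma\subset k^\times$ be the group they generate.

The generalized eigenspaces of $\sigma$ form a $\Gamma$-grading of $A$. So the group $\Hom(\Gamma,k^\times)$ acts on $A$ by graded automorphisms. Since $\Gamma$ is finitely generated, this group is the product of a finite group and finitely many copies of $k^\times$, each acting as a one-parameter family. It therefore acts by a bounded set of automorphisms.

The inclusion $\Gamma\to k^\times$ gives an automorphism $\sigma_0$ which commutes with $\sigma$, and $\sigma_1=\sigma\sigma_0^{-1}$ is unipotent on each component of $A$. In positive characteristic $\sigma_1$ has finite order, since $A$ is finitely generated. In characteristic zero its powers are specializations of the automorphism $\exp(s\log\sigma_1)$ of $A[s]$. In both cases the automorphisms $\sigma^j=\sigma_0^j\sigma_1^j$ lie in a product of two bounded sets.
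\end{proof}

\begin{proposition}\label{prop:normal}
An algebra satisfying {\rm(R4)} has linear complexity.
\end{proposition}

\begin{proof}
Condition (R4) passes to graded quotients, and a finite-dimensional algebra has linear complexity because its category $\qgr$ is zero. By noetherian induction, we may assume that $A$ is infinite-dimensional and that all its proper graded quotients have linear complexity. Estimates over a quotient $A/I$ remain valid over $A$, since the functor $\qgr(A/I)\to\qgr A$ is exact and commutes with the twist.

Suppose that $IJ=0$ for nonzero graded ideals $I$ and $J$. Then $X\in\gr A$ is an extension of the $A/I$-module $X/XI$ by the $A/J$-module $XI$, and subadditivity gives the result.

Otherwise $A$ is prime and has a normal element $f\ne0$ of degree $\ell>0$. The left and right annihilators of $f$ are ideals annihilating the ideal $fA=Af$, so they vanish. Hence $fa=\sigma(a)f$ for a graded automorphism $\sigma$, which fixes $f$ and acts on $\bar A=A/fA$. Also $\bar a_n:=\dim\bar A_n=a_n-a_{n-\ell}$.

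Right multiplication by $f$ is a homomorphism $X^\sigma\to X(\ell)$. Let $Z\in\gr\bar A$ be the direct sum of its kernel and cokernel. Twisting this homomorphism by $\sigma^j$ and shifting the grading by $n$ gives, for any $G$,
\[
\delta_t\bigl(G,\pi X^{\sigma^j}(n+\ell)\bigr)\le\delta_t\bigl(G,\pi X^{\sigma^{j+1}}(n)\bigr)+(1+e^t)\,\delta_t\bigl(G,\pi Z^{\sigma^j}(n)\bigr).
\]
Write $m=p\ell+r$ with $0\le r<\ell$, and put $n_j=m-(j+1)\ell$. Iteration gives
\begin{equation}\label{eq:tele}
\delta_t(G,\pi X(m))\le\delta_t\bigl(G,\pi X^{\sigma^p}(r)\bigr)+(1+e^t)\sum_{j=0}^{p-1}\delta_t\bigl(G,\pi Z^{\sigma^j}(n_j)\bigr).
\end{equation}

Lemma \ref{lem:aut} provides $Y\in\gr A$ and $\bar Y\in\gr\bar A$ such that $\delta_t(Y,X^{\sigma^j})$ and $\delta_t(\bar Y,Z^{\sigma^j})$ are bounded in $j$. By the induction hypothesis, there is $\bar G$ with $\delta_t(\bar G,\pi\bar Y(n))\le C_t\bar a_n^{[c]}$ for all $n\ge0$. Take
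\[
G=\bar G\oplus\pi Y\oplus\pi Y(1)\oplus\dots\oplus\pi Y(\ell-1).
\]
The first term on the right of (\ref{eq:tele}) is then bounded independently of $m$. The sum is at most a constant multiple of $\sum_j\bar a_{n_j}^{[c]}$, which telescopes to at most $a_{m-\ell}^{[c]}$. Both terms are therefore bounded by constant multiples of $a_m^{[c']}$ for a sufficiently large $c'$.
\end{proof}

\section{Relationships between algebraic, categorical and polynomial entropies}\label{sec:main}

Put
\[
\mathsf p(A)=\varlimsup_{n\to\infty}\frac{\log a_n-n\log\halg(A)}{\log n}.
\]
For algebras of subexponential growth this is $\varlimsup\log a_n/\log n$, the expression used for $\operatorname{GKdim}A-1$ in \cite{P}.

\begin{theorem}\label{th:main}
Let $A$ be a coherent algebra satisfying one of {\rm(R1)--(R4)}, and let $G$ be a generator of $\Db(\qgr A)$. There are $c$ and $C_t$ such that
\[
\halg(A)^m\le\delta_t(G,\Sw^mG)\le C_t\,a_m^{[c]}\qquad(m\ge1).
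\]
Consequently, for all $t$,
\[
\h_t(\Db(\qgr A),\Sw)=\log\halg(A),\qquad 0\le\hpol_t(\Db(\qgr A),\Sw)\le\mathsf p(A).
\]
\end{theorem}

\begin{proof}
The lower bound is Theorem \ref{th:lower}. Choose $X\in\gr A$ with $\pi X\cong\bigoplus_iH^i(G)$, so that $G\in\thick(\pi X)$. By Propositions \ref{prop:upper} and \ref{prop:normal}, $A$ has linear complexity. Let $G'$ be the object which this provides for $X$. Then
\[
\delta_t(G,\Sw^mG)\le\delta_t(G,G')\,\delta_t(G',\pi X(m))\,\delta_t(\pi X,G).
\]
The outer factors are finite and independent of $m$, which proves the upper bound. The assertions about entropy follow by taking logarithms.
\end{proof}

\begin{corollary}\label{cor:classes}
Suppose that $\Db(\qgr A)$ has a generator. The conclusions of Theorem \ref{th:main} hold if $A$ is
\begin{itemize}
\item[(1)] coherent of finite global dimension;
\item[(2)] a right noetherian PI algebra;
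\item[(3)] a graded quotient of $k\langle x_1,\dots,x_n\rangle/(x_jx_i-q_{ij}x_ix_j:i<j)$, where $q_{ij}\in k^\times$ and $\deg x_i>0$;
\item[(4)] a finite free product of connected algebras, each commutative, finite-dimensional, or coherent of finite global dimension.
\end{itemize}
\end{corollary}

\begin{proof}
In cases (1) and (4), condition (R3) holds by Proposition \ref{prop:R3}. We verify (R4) in the other two. Let $B$ be an infinite-dimensional prime graded quotient of $A$. In a prime PI ring every nonzero ideal meets the centre nontrivially \cite{Row}. So in case (2) the ideal $B_{\ge1}$ contains a nonzero central element, and its homogeneous components are central. In case (3) some $x_i$ has a nonzero image in $B$, and this image is normal.
\end{proof}

The bound on the polynomial entropy can be strict, as it is for monomial algebras with $\halg(A)=1$ and $\mathsf p(A)>0$ \cite[Theorem 1.4]{P}. It is attained when cohomology is finite.

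\begin{proposition}\label{prop:pol}
In the setting of Theorem \ref{th:main}, suppose that $\bigoplus_i\Ext^i(\cO,X)$ is finite-dimensional for each $X\in\qgr A$. Suppose also that the torsion submodule of $A_A$ is finite-dimensional, as it is when $A$ is right noetherian. Then $\hpol_t(\Db(\qgr A),\Sw)=\mathsf p(A)$.
\end{proposition}

\begin{proof}
The kernel of $A_m\to\Hom(\cO,\cO(m))$ consists of torsion elements, so it vanishes for $m\gg0$. For such $m$, inequality (\ref{eq:norm}) with $H=\Hom(\cO,-)$ gives
\[
a_m\le\|G\|\,\delta_t(G,\cO(m))\le\|G\|\,\delta_t(G,\cO)\,\delta_t(G,\Sw^mG).
\]
Hence $\hpol_t\ge\mathsf p(A)$.
\end{proof}

For example, let $V$ be any nonempty closed subscheme of a projective space over $k$, with homogeneous coordinate ring $A$. Then $\qgr A=\operatorname{coh}V$, the category $\Db(\operatorname{coh}V)$ has a generator \cite[Theorem 4.15]{ELS}, and the proposition applies. So tensoring by $\cO_V(1)$ has entropy $0$ and polynomial entropy $\dim V$. For smooth varieties this was proved in \cite{DHKK,FFO}.

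Part of Theorem \ref{th:main} survives without assuming a generator.

\begin{proposition}\label{prop:nogen}
Let $A$ be coherent. Suppose either that $\cO$ has finite projective dimension and $M=A$, or that {\rm(R3)} holds with a module $M$ having $A$ as a summand. Put $G_n=\bigoplus_{|j|\le n}\pi M(j)$. For all large $n$, the functor $\Sw$ maps $\thick(G_n)$ to itself, and $\h_t(\thick(G_n),\Sw)=\log\halg(A)$. The union of these subcategories is $\mathsf P$ in the first case and $\Db(\qgr A)$ in the second.
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:upper} to $X=M$ and take $n\ge c$. Then $\pi M(m)\in\thick(G_n)$ for all $m\ge-n$, and $\delta_t(G_n,\Sw^mG_n)=O(a_m^{[c+n]})$. Theorem \ref{th:lower} gives the opposite bound. The last assertion follows from the definitions.
\end{proof}

\section{Two examples}\label{sec:ex}

\subsection{A free product}

Let $A=k\langle x,y,u\rangle/(x^2,\,xy-yx)$, with generators of degree one. This is the free product of $R=k[x,y]/(x^2)$ and $k[u]$. Its Hilbert series is $(1+z)/(1-2z-z^2)$, so $\halg(A)=1+\sqrt2$.

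Put $\mathcal L=\pi(A/xA)$. Since $A=k\oplus R_{\ge1}A\oplus uA$, we have $\pi(k\otimes_RA)\cong\cO(-1)$. Multiplication by $x$ and by $y$ therefore gives exact sequences
\[
0\to\mathcal L(-1)\to\cO\to\mathcal L\to0,\qquad
0\to\mathcal L(-1)\to\mathcal L\to\cO(-1)\to0.
\]
They show that $\thick(\cO\oplus\mathcal L)$ contains all twists of $\cO$ and $\mathcal L$. Each $R$-module is an extension of two modules over $R/xR=k[y]$. So this subcategory contains the images of all modules induced from $\gr R$ and $\gr k[u]$. By the proof of Proposition \ref{prop:R3}(3), it is the whole category. Corollary \ref{cor:classes} now gives
\[
\h_t(\Db(\qgr A),\Sw)=\log(1+\sqrt2).
\]

\subsection{Perfect complexes}

We show that the finiteness of the projective dimension of $\cO$ cannot be dropped from Proposition \ref{prop:nogen}. Let $q\in k^\times$ have infinite order, let $r\ge1$, and put
\[
\Lambda=k\langle x_1,\dots,x_r,y_1,\dots,y_r\rangle/(x_ix_j,\ y_iy_j,\ y_ix_j+qx_iy_j:1\le i,j\le r).
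\]
This algebra has the basis $1,x_i,y_i,x_iy_j$, so its dimension is $(r+1)^2$. For $s\in k^\times$ put
\[
\ell_i(s)=x_i+sy_i,\qquad M_s=\Lambda\Big/\sum_i\ell_i(s)\Lambda.
\]
For $r=1$ these are the nonperiodic modules over a quantum exterior algebra studied by Schulz \cite{Sch}.

The right ideal $\ell_i(s)\Lambda$ has the basis $\ell_i(s),x_iy_1,\dots,x_iy_r$. So the sum of these ideals is direct, and $\dim M_s=r+1$. Since $\ell_i(s)\ell_j(s')=(s'-qs)x_iy_j$, the ideal $\ell_i(s)\Lambda$ is a quotient of $M_{qs}$. By dimension it is isomorphic to $M_{qs}$. We obtain exact sequences
\begin{equation}\label{eq:syz}
0\to M_{qs}^{\oplus r}\to\Lambda\to M_s\to0.
\end{equation}

Let $\sigma$ be the automorphism of $\Lambda$ with $\sigma(x_i)=x_i$ and $\sigma(y_i)=qy_i$. Let $B=\Lambda[z;\sigma]$, where $z\lambda=\sigma(\lambda)z$, the algebra $\Lambda$ has degree zero, and $\deg z=1$. Define
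\[
A=\begin{pmatrix}k&M_1\otimes_\Lambda B\\0&B\end{pmatrix}.
\]
This algebra is finitely generated and right noetherian, and $a_n=(r+1)(r+2)$ for $n\ge1$.

\begin{theorem}\label{th:example}
For this algebra, $\cO$ generates the category $\mathsf P$ of perfect complexes, and
\[
\h_t(\mathsf P,\Sw)=\max\{0,\,t+\log r\},\qquad\text{whereas}\qquad
\h_t(\Db(\qgr A),\Sw)=\log\halg(A)=0.
\]
\end{theorem}

\begin{proof}
Let $\varepsilon$ be the idempotent of the corner $B$. For $X\in\gr A$, the submodule $X\varepsilon$ has finite codimension and is a module over the quotient $B$ of $A$. So $X\mapsto X\varepsilon$ induces an equivalence $\qgr A\simeq\qgr B$. Inverting $z$ and taking the degree zero part identifies $\qgr B$ with the category $\operatorname{mod}\Lambda$ of finite-dimensional $\Lambda$-modules. Under these equivalences $\cO(m)$ corresponds to
\[
\Lambda z^m\oplus M_1z^m\cong\Lambda\oplus M_{q^{-m}},
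\]
because $\sigma^m(\ell_i(q^{-m}))=\ell_i(1)$.

The category $\Db(\operatorname{mod}\Lambda)$ has finite-dimensional Hom spaces, and the radical filtration shows that the simple module is a strong generator. So (R2) holds, and the second assertion follows from Theorem \ref{th:main}.

By (\ref{eq:syz}), $\thick(\Lambda\oplus M_1)$ contains $M_{q^j}$ for all $j\in\mathbb Z$. Hence $\cO$ generates $\mathsf P$. The same sequences give $\delta_t(\cO,M_s)\le1+re^t\delta_t(\cO,M_{qs})$, so
\[
\delta_t(\cO,\cO(m))\le1+\sum_{j=0}^m(re^t)^j.
\]
Thus $\h_t(\mathsf P,\Sw)\le\max\{0,t+\log r\}$. Theorem \ref{th:lower} gives $\h_t(\mathsf P,\Sw)\ge0$.

For the remaining inequality, consider the left module $N=\Lambda/\sum_j\Lambda\ell_j(1)$. It has the basis $\bar1,\bar y_1,\dots,\bar y_r$, and $\ell_i(s)\bar1=(s-1)\bar y_i$. Hence $M_s\otimes_\Lambda N$ has dimension $r+1$ for $s=1$ and dimension $1$ otherwise. From (\ref{eq:syz}) we get
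\[
\dim\Tor_1^\Lambda(M_s,N)=r\dim(M_{qs}\otimes_\Lambda N)+\dim(M_s\otimes_\Lambda N)-(r+1).
\]
This is $0$ for $s\notin\{1,q^{-1}\}$ and $r^2$ for $s=q^{-1}$. Dimension shifting gives
\[
\Tor_i^\Lambda(M_s,N)\cong\Tor_1^\Lambda(M_{q^{i-1}s},N)^{\oplus r^{i-1}}\qquad(i\ge1).
\]
As $q$ has infinite order, $\Tor_i^\Lambda(M_1,N)=0$ for $i\ge2$. On the other hand, $\Tor_m^\Lambda(M_{q^{-m}},N)$ has dimension $r^{m+1}$ for $m\ge1$. So (\ref{eq:norm}) applies to $G=\cO$ and $H=H^0(-\otimes_\Lambda^{\mathbf L}N)$, and yields
\[
r^{m+1}e^{mt}\le\|\cO(m)\|\le\|\cO\|\,\delta_t(\cO,\cO(m)).
\]
Therefore $\h_t(\mathsf P,\Sw)\ge t+\log r$.
\end{proof}

\end{document}
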